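\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Limit laws for closed geodesics on random hyperbolic surfaces\\ with any genus and any number of cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit law of the number of primitive closed geodesics with length in a fixed interval on a Weil--Petersson random surface of genus $g$ with $n$ cusps, in every regime in which $2g+n\to\infty$. Non-simple geodesics are counted and the interval is arbitrary. If $n^2/g$ has a finite positive limit, the law is an explicit compound Poisson law, which is Poisson exactly when the interval lies below $4\arcsinh(1)$. If $n^2/(g+n)\to\infty$, the fluctuations are Gaussian and non-degenerate. This includes $n\asymp g$, $n\gg g$ and bounded genus. The main input is a first order expansion for volumes of moduli spaces with many boundary components, valid at all cusp densities.
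\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be drawn from the moduli space $\M_{g,n}$ of hyperbolic surfaces of genus $g$ with $n$ cusps according to the Weil--Petersson probability measure. For a bounded interval $I$, let $N_{g,n,I}$ be the number of primitive unoriented closed geodesics on $X$, simple or not, with length in $I$.

Mirzakhani and Petri \cite{MP} proved that $N_{g,0,I}$ is asymptotically Poisson as $g\to\infty$. Gatignol and Thomas \cite{GT} extended this to $n^2/g\to0$. When $n^2/g$ has a finite positive limit they obtained a Poisson law for intervals below $2\arcsinh(1)$, and they expected this restriction to be unnecessary. When $\sqrt g\ll n\ll g$ they obtained a Poisson law for intervals shrunk by the factor $\sqrt g/n$.

We determine the limit law for every fixed interval, with no assumption relating $g$ and $n$. The answer is governed by
\[
\beta=\frac{n^2}{2g+n}.
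\]

\subsection{Main results}

Fix $0\le a_1<b_1<\dots<a_\nu<b_\nu$ and put $I_i=[a_i,b_i]$. Let $P_x$ be the pair of pants with two cusps and a geodesic boundary of length $x$. Let $c_i(x)$ be the number of primitive unoriented closed geodesics on $P_x$, the boundary included, with length in $I_i$. This function is bounded and vanishes for $x>b_i$ (Lemmas \ref{lem:degree} and \ref{lem:pants}). Define two measures on $(0,\infty)$ by
\[
\lambda_0(\df x)=\frac{2\sinh^2(x/2)}{x}\,\df x,\qquad \lambda_1(\df x)=\frac{\sinh(x/2)}{4\pi^2}\,\df x .
\]

\begin{theorem}\label{thm:poisson}
Suppose that $2g+n\to\infty$ and $\beta\to\beta_\infty\in[0,\infty)$. Let $\Xi_0$ and $\Xi_1$ be independent Poisson point processes with intensities $\lambda_0$ and $\beta_\infty\lambda_1$. Then
\[
\big(N_{g,n,I_i}\big)_{i\le\nu}\ \xrightarrow{(d)}\ \Big(\#(\Xi_0\cap I_i)+\sum_{x\in\Xi_1}c_i(x)\Big)_{i\le \nu}.
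\]
If $\beta_\infty>0$, the $i$th coordinate of the limit has a Poisson law if and only if $b_i\le4\arcsinh(1)$.
\end{theorem}

The cases $\beta_\infty=0$ and $b_\nu<2\arcsinh(1)$ are Theorems 1.1 and 1.3 of \cite{GT}. Thus the Poisson law found there in the transitional regime persists up to $4\arcsinh(1)$ and fails beyond it.

Our main theorem covers all remaining regimes.

\begin{theorem}\label{thm:gauss}
Suppose that $\beta\to\infty$ and $n/(2g+n)\to p\in[0,1]$. Then each $\beta^{-1}\EE N_{g,n,I_i}$ has a finite positive limit, and
\[
\left(\frac{N_{g,n,I_i}-\EE N_{g,n,I_i}}{\sqrt\beta}\right)_{i\le\nu}\ \xrightarrow{(d)}\ \mathcal N(0,\Sigma_p).
\]
The matrix $\Sigma_p$ is positive definite and depends only on $p$ and the intervals. If $p=0$, then
\[
\beta^{-1}\EE N_{g,n,I_i}\to\int c_i\,\df\lambda_1,\qquad (\Sigma_0)_{ij}=\int c_ic_j\,\df\lambda_1 .
\]
\end{theorem}

The genus need not tend to infinity here. Every sequence with $2g+n\to\infty$ has a subsequence to which one of the two theorems applies. For $p>0$ the proof gives $\Sigma_p$ as a limit of integrals over moduli spaces of genus zero; we do not obtain a closed formula.

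\subsection{Proof ideas and further discussion}

When $\beta\to\infty$, all but $o(\sqrt\beta)$ of the geodesics that we count lie in punctured discs with geodesic boundary. These discs overlap, and arbitrary tuples of them are hard to count. We therefore count only tuples of \emph{disjoint} discs, but take tuples of size about $\sqrt\beta$. That moments of this order can imply a central limit theorem is an idea of Gao and Wormald \cite{GW}, who used it for submaps of random maps. Overlaps then enter only through a birthday problem.

This reduces the problem to volumes with about $\sqrt\beta$ boundary components, which must be known up to a factor $1+o(1)$. We prove the following.

\begin{theorem}\label{thm:vol}
Fix $L>0$. There are a function $A(p,y)$ on $[0,1]\times[0,L]$, continuous together with $\partial_pA$, and continuous functions $B_p$ on $[0,L]^2$, with the following property. Let $\bx\in[0,L]^q$, and suppose that $M=2g+n+q\to\infty$, $q=O(\sqrt M)$ and $n/M\to p$. Then, uniformly in $y\in[0,L]$,
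\[
\log\frac{V_{g,n+q+1}(y,\bx)}{M\,V_{g,n+q}(\bx)}=A\Big(\frac nM,y\Big)+\frac1M\sum_{j=1}^qB_p(y,x_j)+o(M^{-1/2}).
\]
Moreover $e^{A(0,y)}=4\pi^2\sinh(y/2)/(y/2)$.
\end{theorem}

Mirzakhani and Zograf \cite{MZ} estimate volumes in large genus by taking differences in Mirzakhani's recursion. We combine these differences with a rearranged dilaton equation. The resulting system turns out to be a contraction at \emph{every} cusp density, and the a priori bound needed for this comes from the KdV equation.

\subsection{Comparison to related literature}

Poisson laws in shrinking intervals go back to Hide and Thomas \cite{HT} in genus zero. The same authors studied volumes with boundary in fixed genus \cite{HT2}.

The closest work besides \cite{GT} is that of Wang, Li, Qiu, Wang, Zhong, Chen and Xia \cite{W}. They prove an expansion of $V_{g,n}$ in $1/g$ that is uniform in $n$. They deduce volume ratios with relative error $O(1/g)$, and the asymptotics for a fixed number of boundaries. They apply these to short separating geodesics at every cusp density, to local limits and to the low Laplace spectrum. At $n\asymp\sqrt g$ they describe that spectrum by a Poisson process generated by the pants $P_x$. In particular, the leading term in Theorem \ref{thm:vol} is known for bounded $q$, by \cite{W} and \cite{HT2}. What we add, and need, is the growing number of boundaries, the term $B_p$, and an error $o(M^{-1/2})$ however slowly $g$ grows. Our proofs do not use \cite{W}.

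Estimates like Lemma \ref{lem:sparse} below appear in \cite{GT,Hu,HHMTWZ}, and sorting geodesics by the subsurface that they fill is standard \cite{MP,WX,AM}. Leung \cite{Le} proves a central limit theorem for prime geodesics on closed random surfaces. We know of no earlier central limit theorem for geodesic counts with many cusps.

\section{Definitions and background}

Throughout, $L$ is a fixed bound on lengths. Constants $C$ may depend on $L$ and may change from line to line. We write $(n)_k=n(n-1)\cdots(n-k+1)$.

\subsection{Mirzakhani's integration formula}

Let $V_{g,n}(\bx)$ be the Weil--Petersson volume of the moduli space of surfaces of genus $g$ with $n$ labelled ends. The first ends are geodesic boundaries of lengths $\bx$ and the others are cusps. We use orbifold volumes, so $V_{0,3}=1$ and $V_{1,1}=\pi^2/12$. Unstable volumes are zero.

Let $\Gamma$ be an ordered $m$-tuple of disjoint, distinct, unoriented simple closed curves. Let $\Phi\ge0$ be a function of their lengths and of the pieces obtained by cutting along them. Mirzakhani's formula \cite[Section 7]{Mi07} states that the sum of $\Phi$ over the mapping class group orbit of $\Gamma$ has expectation
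\begin{equation}\label{eq:MIF}
\frac{c_\Gamma}{V_{g,n}}\int_{(0,\infty)^m}\Big(\int\Phi\Big)\,x_1\cdots x_m\,\df x_1\cdots\df x_m .
\end{equation}
The inner integral is over the product of the moduli spaces of the pieces, and $0<c_\Gamma\le1$. Suppose that $m-j$ of the curves cut off disjoint punctured discs, and that the other $j$ lie in the rest of the surface and do not disconnect it. Then $c_\Gamma=2^{-j}$.

\subsection{Volumes of moduli space}

A \emph{state} is a triple $z=(g,n,\bx)$ with $\bx\in[0,L]^q$. Put
\[
M=M(z)=2g+n+q,\qquad p(z)=n/M,\qquad V(z)=V_{g,n+q}(\bx).
\]
We write $z+k$ and $z_k$ for the states with $k$ more and $k$ fewer cusps. We write $z\cup y$ and $z\setminus x_i$ for the states with one boundary added or removed. A \emph{splitting} $(z',z'')$ of $z$ is an ordered division of its genus, its labelled cusps and its labelled boundaries into two states. Define
\[
V(z\cup 2y)=\sum_{d\ge0}[\tau_d]_z\frac{y^{2d}}{(2d+1)!},
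\]
and define $[\tau_d\tau_{d'}]_z$ in the same way with two added boundaries. Thus $[\tau_0]_z=V(z+1)$. These numbers are non-negative, vanish for large indices and are non-increasing in each index \cite{Mi07b,Mi13}. Brackets with a negative index are zero. In particular,
\begin{equation}\label{eq:sinh}
1\le \frac{V(z\cup y)}{V(z+1)}\le\frac{\sinh(y/2)}{y/2}.
\end{equation}

Let $\sigma(w)=\sin(\pi\sqrt w)/(\pi\sqrt w)=\sum_l\sigma_lw^l$. We use the three recursions of \cite[Section 3]{Mi13}, also recalled in \cite[Section 2.4]{GT}. For $M\ge3$ they read
\begin{align}
\sum_l\sigma_l[\tau_{j+l}]_z&=4n[\tau_{j-1}]_{z_1}+4\sum_{i=1}^q\sum_{d\ge0}\frac{(x_i/2)^{2d}}{(2d)!}[\tau_{j+d-1}]_{z\setminus x_i}\notag\\
&\quad+8\sum_{d+d'=j-2}\Big([\tau_d\tau_{d'}]_{(g-1,n,\bx)}+\sum_{(z',z'')}[\tau_d]_{z'}[\tau_{d'}]_{z''}\Big),\label{eq:R}\\
2\pi^2(M-2)V(z)&=-\sum_l l\,\sigma_l[\tau_l]_z,\label{eq:D}\\
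[\tau_1]_{z+1}&=V(g-1,n+4,\bx)+6\sum_{(z',z'')}V(z'+2)V(z''+2).\label{eq:K}
\end{align}
The first is Mirzakhani's recursion, with its convolution against the coefficients of $1/\sigma$ moved to the left. The others are the dilaton and KdV equations. The KdV equation also holds for $M=2$.

Let $T_j(z)\ge0$ be the right side of \eqref{eq:R} divided by $[\tau_0]_z$, and put
\[
u_d(z)=\frac{[\tau_d]_z}{[\tau_0]_z}\in[0,1],\qquad r(z)=\frac{4\pi^2M\,V(z)}{V(z+1)}.
\]
Consider the power series
\[
\sum_l\eta_lw^l=\frac{1-w}{\sigma(w)}=\prod_{j\ge2}\Big(1-\frac w{j^2}\Big)^{-1},\qquad
\sum_l\theta_lw^l=\frac12-\frac{\pi\sqrt w}{2}\cot\frac{\pi\sqrt w}{2}.
\]
We have $\eta_0=1$, $\eta_l>0$, $\theta_0=-\frac12$, and $\theta_l=2\zeta(2l)4^{-l}$ for $l\ge1$. Also $\sum_{l\ge1}\theta_l=1$.

\begin{lemma}\label{lem:basic}
For $M\ge3$,
\begin{equation}\label{eq:pos}
u_d-u_{d+1}=\sum_l\eta_lT_{d+l},\qquad \frac{M-2}{M}\,r=1+2\sum_l\theta_lT_l .
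\end{equation}
Moreover $0\le T_j\le1$, $C^{-1}\le r\le C$, and $V(g-1,n+2,\bx)\le CV(z)$.
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ be the linear form on power series with $\langle w^d\rangle=u_d$. Then \eqref{eq:R} says that $\langle w^j\sigma\rangle=T_j$. The identities \eqref{eq:pos} follow from \eqref{eq:D} and
\[
w^d(1-w)=w^d\sigma(w)\sum_l\eta_lw^l,\qquad -w\sigma'(w)=\tfrac12+\sigma(w)\sum_l\theta_lw^l .
\]
The first identity gives $T_j\le u_j\le 1$, and the second then gives $r\le C$.

Only the boundary terms of \eqref{eq:R} contribute to $T_0$, so $T_0\le CqV(z)/V(z+1)\le Cr$. Since $1\le r+T_0$, we get $r\ge C^{-1}$. Finally, \eqref{eq:K} gives $V(g-1,n+4,\bx)\le V(z+2)$, and the bounds on $r$ remove two cusps from each side.
\end{proof}

We also need some classical facts. For fixed $n$, by \cite[Theorem 1.2]{MZ},
\begin{equation}\label{eq:MZ}
V_{g,n}\sim C g^{-1/2}(2g-3+n)!\,(4\pi^2)^{2g-3+n}\qquad(g\to\infty).
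\end{equation}
For fixed $h$, by \cite[Theorem 6.1]{MaZ},
\begin{equation}\label{eq:MaZ}
V_{h,k}\sim C_h\,k!\,\mu_c^{-k}k^{(5h-7)/2}\qquad(k\to\infty).
\end{equation}
Here $\mu_c=j_0J_1(j_0)/4\pi^2=0.03162\ldots$, and $j_0$ is the first zero of the Bessel function $J_0$. The series $R(\mu)=\sum_{k\ge1}V_{0,k+2}\,\mu^k/k!$ is the inverse function of $\int_0^RJ_0(2\pi\sqrt{2t})\,\df t$. We put $s=8R$, so that $s(\mu_c)=j_0^2/\pi^2<0.586$.

Next come the formulas of Itzykson and Zuber \cite{IZ}, specialised to Weil--Petersson volumes \cite{Zo,MaZ,BZ}. Write $(1-t)^{-1/2}=\sum_d\epsilon_dt^d$. In genus zero,
\begin{equation}\label{eq:g0}
\sum_{k\ge2}[\tau_d]_{(0,k,\emptyset)}\frac{\mu^{k-1}}{(k-1)!}=\frac14\,\epsilon_{d+1}\,s(\mu)^{d+1}.
\end{equation}
For $h\ge2$,
\begin{equation}\label{eq:IZ}
\sum_kV_{h,k}\frac{\mu^k}{k!}=\sum_{\sum_i(i-1)l_i=3h-3}\Big\langle\prod_{i\ge2}\tau_i^{l_i}\Big\rangle_h\,(R')^{2h-2}\prod_{i\ge2}\frac{(f_iR')^{l_i}}{l_i!}.
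\end{equation}
Here $f_i=\sum_{k\ge0}t_{i+k}R^k/k!$ with $t_j=(-1)^j(2\pi^2)^{j-1}/(j-1)!$. The angle brackets are intersection numbers of $\psi$ classes, and they lie between $0$ and $V_{h,\sum l_i}$.

\subsection{Closed geodesics}

A \emph{crossing set} $Z$ is either a non-simple primitive closed geodesic of length at most $L$, or the union of two crossing simple closed geodesics of length at most $L$. Let $Y(Z)$ be the subsurface with geodesic boundary that $Z$ fills. Two of its boundary components may coincide in $X$. The components of $Y(Z)\setminus Z$ are discs, once-punctured discs and annuli along the boundary. Each has area at most the length of its border along $Z$. So both the area and the boundary length of $Y(Z)$ are at most $4L$.

\begin{lemma}\label{lem:degree}
There is $\Delta=\Delta(L)$ such that, on every $X$, a primitive closed geodesic of length at most $L$ meets at most $\Delta$ such geodesics, itself included. A given simple closed geodesic is a boundary curve of $Y(Z)$ for at most $C$ crossing sets $Z$.
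\end{lemma}

\begin{proof}
A primitive closed geodesic contained in the Margulis thin part is the core of a collar, and distinct cores are disjoint \cite[Chapter 4]{Bu}. So if $\gamma$ meets another geodesic of length at most $L$, there is a point of the thick part within distance $L/2$ of $\gamma$. Every geodesic of length at most $L$ that meets $\gamma$ is freely homotopic to a loop of length at most $3L$ at that point. A packing argument in the hyperbolic plane bounds the number of such loops.

Disjoint crossing sets fill subsurfaces with disjoint interiors. So the crossing sets whose subsurfaces lie along a given side of a given curve meet pairwise, and the first claim bounds their number.
\end{proof}

\begin{lemma}\label{lem:pants}
Every primitive closed geodesic on $P_x$ other than the boundary has length at least
\[
\min\big\{2x,\ 2\arccosh(\cosh(x/2)+2)\big\}>x .
\]
There are two distinct primitive closed geodesics on $P_x$ of length $2\arccosh(2\cosh(x/2)+1)$.
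\end{lemma}

\begin{proof}
Let $\kappa=e^{x/4}$ and $c=\kappa+\kappa^{-1}$, so that $c^2=2\cosh(x/2)+2$. The holonomy group is freely generated by $\mathsf A=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ and $\mathsf B=\left(\begin{smallmatrix}1&0\\-c&1\end{smallmatrix}\right)$, and the boundary is $\mathsf{AB}$. We have $\operatorname{tr}\mathsf A^i\mathsf B^j=2-ijc^2$. This settles words with two syllables, and $\mathsf A^2\mathsf B$ and $\mathsf A\mathsf B^2$ give the last claim.

A non-zero power of $\mathsf A$ maps the cone $|v_2|\ge\kappa|v_1|$ into the cone $|v_1|\ge\kappa|v_2|$, and multiplies the maximum norm by at least $\kappa$. The same holds for $\mathsf B$ with the cones exchanged. So a cyclically reduced word with $2j$ syllables has spectral radius at least $\kappa^{2j}$, and hence length at least $jx$.
\end{proof}

\section{Bounds and expansions for moduli space volumes}

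A sequence of states is \emph{admissible} if $M\to\infty$ and $q=O(\sqrt M)$. Constants may depend on the bound for $q/\sqrt M$. An estimate that holds along all admissible sequences is automatically uniform, since one may choose the worst state of each size. Put
\[
\Lambda_k(z)=(n)_k\frac{[\tau_0]_{z_k}}{[\tau_0]_z}=\prod_{i=0}^{k-1}\frac{p(z_i)\,r(z_i)}{4\pi^2}.
\]
Thus $\Lambda_{j+k}(z)=\Lambda_j(z)\Lambda_k(z_j)$. Terms with $k>n$ are always omitted.

\subsection{Bounds for products of volumes}

\begin{lemma}\label{lem:upper}
For all stable $(h,k)$,
\[
V_{h,k}\le C(4\pi^2)^{2h+k}(2h-2+k)!\qquad\text{and}\qquad V_{h,k}\le C^{h+1}k!\,\mu_c^{-k}(h+k)^{(5h-7)/2}.
\]
\end{lemma}

\begin{proof}
The inequality $V_{h-1,k+4}\le V_{h,k+2}$ from \eqref{eq:K} reduces the first bound to $k\le3$, where it follows from \eqref{eq:MZ}. For $h\le1$ the second bound is \eqref{eq:MaZ}.

Let $h\ge2$, and write $\preceq$ for coefficientwise domination in absolute value. By \eqref{eq:MaZ}, $R^2\preceq CR$ and $R'\preceq C(1-\mu/\mu_c)^{-1/2}$. The $t_j$ are bounded, so $f_iR'\preceq C(e^R)'\preceq CR'$.

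In \eqref{eq:IZ} we have $m=\sum l_i\le3h-3$, and the intersection number is at most $C^h(2h)!\,m!$ by the first bound. The sum of $m!/\prod l_i!$ counts the compositions of $3h-3$, so it is at most $8^h$. Therefore \eqref{eq:IZ} is dominated by $C^h(2h)!\,(1-\mu/\mu_c)^{-a}$ with $a=5(h-1)/2$. The $k$th coefficient of $(1-t)^{-a}$ is at most $(k+a)^{a-1}/\Gamma(a)$, and $(2h)!\le C^h\Gamma(a)$.
\end{proof}

The \emph{weight} of a splitting of $z$ is $[\tau_0]_{z'}[\tau_0]_{z''}/[\tau_0]_z$. Its smaller side is the one with smaller $M$.

\begin{lemma}\label{lem:split}
Let $z$ be a state with $M$ large.
\begin{enumerate}[(i)]
\item The splittings with $M(z'),M(z'')>K$ have total weight at most $C/K$.
\item The splittings whose smaller side has genus $h$, $k$ cusps and $c$ boundaries have total weight at most
\[
C\,\frac{(Cq/M)^c}{c!}\Big(\frac C{M^2}\Big)^h\,\frac{\Lambda_k(z)}{\mu_c^k}\,(h+k+c+1)^{c+5(h-1)/2}.
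\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:K}, $\sum V(z'+2)V(z''+2)\le V(z+2)$. By the bounds on $r$, the sum of the weights multiplied by $M(z')M(z'')$ is therefore at most $CM$. This gives (i).For (ii), there are $\binom nk\binom qc$ splittings, and $[\tau_0]_{z'}\le C^cV_{h,k+c+1}$ by \eqref{eq:sinh}. Add $2h+c$ cusps to $z''$, and turn them into $h$ handles and $c$ boundaries. By Lemma \ref{lem:basic} and \eqref{eq:sinh}, this shows that $[\tau_0]_{z''}\le(C/M)^{2h+c}[\tau_0]_{z_k}$. Now apply Lemma \ref{lem:upper}.
\end{proof}

We need more precise bounds when $n=o(g)$. Call a multicurve \emph{standard} if all but one of its complementary pieces are pants with two cusps.

\begin{lemma}\label{lem:sparse}
Let $n=o(g)$ and $M=2g+n$, and fix $m$.
\begin{enumerate}[(i)]
\item Suppose $n=O(\sqrt g)$. The expected number of multicurves with $m$ components, each of length at most $L$, is $O(1)$. The expected number of non-standard ones is $o(1)$.
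\item The expected number of simple closed geodesics of length at most $L$ that do not cut off a disc with at most $M^{2/5}$ cusps is $O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants may depend on $m$. By \eqref{eq:MIF} and \eqref{eq:sinh}, each orbit contributes at most $C\prod_vV_{g_v,n_v}/V_{g,n}$, the product being over the pieces. Let $e$ be the total absolute Euler characteristic of all pieces but the largest, and let $k$ be their number of cusps. Then $k\le e+m$. Also $k\le2e$, with equality only for standard multicurves. The orbit with $e=0$ contributes $O(1)$ by Lemma \ref{lem:basic}. Fix a small $\delta>0$.

Suppose $e>\delta M$. By \eqref{eq:MZ} and Lemma \ref{lem:basic}, $V_{g,n}\ge C^{-n-1}M^{-2}(4\pi^2)^M(M-2)!$. There are at most $M^C(m+1)^n$ orbits. By Lemma \ref{lem:upper}, together they contribute at most
\[
C^{n+1}M^C\max\Big\{\tbinom{M-2}{e}^{-1}:\ \delta M<e\le \tfrac{m}{m+1}M\Big\}.
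\]
This is exponentially small, since $n=o(M)$.

Suppose $1\le e\le\delta M$. By Lemma \ref{lem:basic}, the largest piece has volume at most $(C/M)^eV_{g,n}$. The product of the other volumes is at most $C^ee!$. There are at most $C^e\binom nk$ orbits with given $e$ and $k$, so together they contribute at most
\begin{equation}\label{eq:ek}
(Ce/M)^e\,n^k/k!\,.
\end{equation}
For $j\ge1$ we have $\sum_{k\le j}n^k/k!\le(3\max(n,j)/j)^j$. So the sum of \eqref{eq:ek} over $k\le e+m$ is at most
\begin{equation}\label{eq:e}
(1+n)^m\big(C\max(n,e)/M\big)^e .
\end{equation}
Choose $\delta$ with $C\delta<1/2$.

In (i), the sum of \eqref{eq:e} over $m<e\le\delta M$ is $O(M^{-1/2})$. For $e\le m$, the quantity \eqref{eq:ek} is $O(1)$, and it is $O(M^{-1/2})$ if $k<2e$.

In (ii), the range $e\ge M^{2/5}-1$ is negligible by \eqref{eq:e}. If the smaller piece has positive genus then $k\le e-1$. The sum of \eqref{eq:ek} over such $k$ is at most $(Ce/M)(C\max(n,e)/M)^{e-1}$, and this sums over $e$ to $O(1/M)$.
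\end{proof}

\subsection{The planar part of the recursion}

Let $\rho=9/4$, and let $\mathcal B$ be the Banach space of real sequences with norm $\|u\|=\sup_{d\ge0}\rho^{-d}|u_d|$. Define
\[
(GT)_d=\sum_{j<d}\sum_l\eta_lT_{j+l},\qquad HT=2\sum_l\theta_lT_l .
\]
Evaluating the two generating series at $\rho$ gives
\[
\|G\|\le\frac{3\pi}2<4.72,\qquad \|H\|\le3+\frac{3\pi}2<7.72 .
\]
With $\mathbf 1=(1,1,\dots)$, the identities \eqref{eq:pos} become
\begin{equation}\label{eq:ur}
u(z)=\mathbf 1-GT(z),\qquad r(z)=1+HT(z)+O(1/M).
\end{equation}

Put $\phi_{1,1}=4$ and $\phi_{i,k}=16[\tau_{i-2}]_{(0,k,\emptyset)}/k!$ for $i,k\ge2$. Let all other $\phi_{i,k}$ be zero. Define
\[
(\Pi_ku)_j=\sum_{i=1}^j\phi_{i,k}u_{j-i},\qquad \varpi_k=\sum_i\phi_{i,k}\rho^{-i}.
\]
Then $\|\Pi_k\|\le\varpi_k\le Ck^{-5/2}\mu_c^{-k}$. By \eqref{eq:g0},
\begin{equation}\label{eq:phi}
\sum_kk\phi_{i,k}\mu^{k-1}=4\epsilon_{i-1}s(\mu)^{i-1},\qquad
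\sum_kk\varpi_k\mu^{k-1}=\frac4\rho\Big(1-\frac{s(\mu)}\rho\Big)^{-1/2}.
\end{equation}
In particular,
\begin{equation}\label{eq:num}
\sum_kk\varpi_k\mu_c^{k-1}<2.07,\qquad \sum_kk\varpi_k\mu_c^k<0.066 .
\end{equation}

\begin{lemma}\label{lem:apriori}
Along an admissible sequence, with $K=\lfloor\sqrt M\rfloor$,
\begin{equation}\label{eq:dec}
T(z)=\sum_{k\le K}\Lambda_k(z)\Pi_ku(z_k)+O(M^{-1/2})\quad\text{in }\mathcal B .
\end{equation}
Moreover $\sum_{k\le K}k\varpi_k\Lambda_k(z)\le0.08$ for large $M$.
\end{lemma}

\begin{proof}
Let $s_k=8V_{0,k+2}/k!$ be the coefficients of $s$. We first show that, for large $M$ and any cut-off $K=O(\sqrt M)$,
\begin{equation}\label{eq:34}
\sum_{k\le K}s_k\Lambda_k(z)\le\frac34 .
\end{equation}
If $n<9K$, this follows from $\Lambda_k\le(Cn/M)^k$. Otherwise apply \eqref{eq:K} to $z_1$, and keep only the splittings with one side equal to $(0,k,\emptyset)$, $k\le K$. This gives
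\[
12\sum_{k\le K}\binom{n-1}kV_{0,k+2}[\tau_0]_{z_k}\le[\tau_0]_z,\qquad\text{that is,}\qquad\sum_{k\le K}s_k\Lambda_k(z)\Big(1-\frac kn\Big)\le\frac23 .
\]
Since $1-k/n\ge8/9$, we obtain \eqref{eq:34}.

The sum in \eqref{eq:dec} consists exactly of the first term of \eqref{eq:R} and the splittings with smaller side $(0,k,\emptyset)$, $k\le K$. The boundary terms have norm $O(q/M)$, and the term of genus $g-1$ has norm $O(1/M)$. The norm of a splitting term is at most $C$ times its weight. By Lemma \ref{lem:split}(i), the splittings with both sides larger than $K$ contribute $O(1/K)$.

For the remaining splittings $(h,c)\ne(0,0)$, so that $c+5h/2-1\ge0$. By \eqref{eq:34} and \eqref{eq:MaZ}, $\sum_{0\le k\le K}(k+1)^{-3/2}\mu_c^{-k}\Lambda_k\le C$. So Lemma \ref{lem:split}(ii) bounds their total weight by
\[
\frac CK\sum_{h,c}\frac{(CqK/M)^c}{c!}\Big(\frac{CK^{5/2}}{M^2}\Big)^h=O(1/K).
\]
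This proves \eqref{eq:dec}.

Since $\Lambda$ is multiplicative, \eqref{eq:34} applied to the states $z_i$ shows that $\sum_{k\le K}\Lambda_k(z_1)\,[\mu^k]s^a\le(3/4)^a$ for every $a\ge0$. Write $\Lambda_k(z)=\Lambda_1(z)\Lambda_{k-1}(z_1)$ and use \eqref{eq:phi}. We get
\begin{equation}\label{eq:L1}
\sum_{k\le K}k\phi_{i,k}\Lambda_k(z)\le4\epsilon_{i-1}(3/4)^{i-1}\Lambda_1(z).
\end{equation}
For $i\ge2$ only $k\ge2$ occurs. So every coordinate of the sum in \eqref{eq:dec} is at most
\[
4\Lambda_1+2\Lambda_1\big((1-\tfrac34)^{-1/2}-1\big)=6\Lambda_1 .
\]
Since $\sum_{l\ge1}\theta_l=1$ and $\theta_0<0$, \eqref{eq:ur} gives $4\pi^2\Lambda_1\le r\le1+12\Lambda_1+o(1)$. Hence $\Lambda_1\le0.0365$ for large $M$. By \eqref{eq:L1} again, $\sum_{k\le K}k\varpi_k\Lambda_k\le\frac{16}9\sqrt{3/2}\,\Lambda_1<0.08$.
\end{proof}

Next we solve the system obtained by dropping the errors. Put $\Pi(\mu)=\sum_k\mu^k\Pi_k$.

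\begin{lemma}\label{lem:planar}
There are $C^1$ maps $p\mapsto(\mu_p,r_p,u_p,T_p)$ on $[0,1]$, with $0\le\mu_p\le\mu_c$ and $r_p\ge1$, such that
\[
T_p=\Pi(\mu_p)u_p,\qquad u_p=\mathbf1-GT_p,\qquad r_p=1+HT_p,\qquad \mu_p=\frac{p\,r_p}{4\pi^2}.
\]
\end{lemma}

\begin{proof}
Let $0\le\mu\le\mu_c$. By \eqref{eq:num}, $\Pi$ is $C^1$ on this closed interval and $\|G\|\,\|\Pi(\mu)\|<0.312$. So the equations $T=\Pi(\mu)u$ and $u=\mathbf1-GT$ have a unique solution $(u(\mu),T(\mu))$, which is $C^1$ in $\mu$. It satisfies $\|u\|<1.46$ and $\|u-\mathbf1\|<0.46$.

From $T'=\Pi'u-\Pi GT'$ we get $\|T'\|\le2.07\cdot1.46/0.688<4.4$. Hence $r(\mu)=1+HT(\mu)$ satisfies $|r'|<34<4\pi^2$.

For $i\ge1$ we have $\theta_{d+i}\le4^{-d}\theta_i$. Since $u_0=1$ and $u_d\ge-0.46\rho^d$,
\[
\sum_d\theta_{d+i}u_d\ge\theta_i\Big(1-0.46\sum_{d\ge1}(9/16)^d\Big)>0 .
\]
Therefore $HT(\mu)\ge0$ and $r(\mu)\ge1$.

We claim that $r(\mu_c)=4\pi^2\mu_c$. Take $z=(0,n,\emptyset)$ with $n\to\infty$. By \eqref{eq:MaZ}, $r(z)\to4\pi^2\mu_c$ and $\Lambda_k(z)/\mu_c^k\to1$ uniformly for $k\le\sqrt n$. By \eqref{eq:dec}, the finite number $\limsup\|T(z)-T(\mu_c)\|$ is at most $0.312$ times itself. So it is zero, and \eqref{eq:ur} proves the claim.

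For $p\in[0,1]$, the map $\mu\mapsto4\pi^2\mu-p\,r(\mu)$ thus has derivative at least $5$. It is non-positive at $0$ and non-negative at $\mu_c$. Its zero $\mu_p$ is unique and $C^1$ in $p$.
\end{proof}

\subsection{First order expansions}

\begin{proposition}\label{prop:first}
Along an admissible sequence, $\|T(z)-T_{p(z)}\|=O(M^{-1/2})$.
\end{proposition}

\begin{proof}
Let $K=\lfloor\sqrt M\rfloor$. Put $p_i=p(z_i)$, $D_i=T(z_i)-T_{p_i}$ and $\hat\Lambda_k=\prod_{i<k}\mu_{p_i}\le\mu_c^k$.

For $k\le K$ we have $|p_k-p_0|\le Ck/M$. Hence $|\hat\Lambda_k-\mu_{p_0}^k|\le Ck^2\mu_c^k/M$ and $\|u_{p_k}-u_{p_0}\|\le Ck/M$. For the omitted terms $k>n$ we have $\mu_{p_0}^k\le Ck\mu_c^k/M$. Since $\varpi_k\le Ck^{-5/2}\mu_c^{-k}$, it follows that
\begin{equation}\label{eq:ref}
T_{p_0}=\sum_{k\le K}\hat\Lambda_k\Pi_ku_{p_k}+O\big(K^{1/2}M^{-1}+K^{-3/2}\big).
\end{equation}

Let $D=\max_{i\le K}\|D_i\|$. We have $r_{p_i}\ge1$ and $r(z_i)\ge1-T_0(z_i)=1-o(1)$. The inequality $|e^a-e^b|\le\frac12(e^a+e^b)|a-b|$ and \eqref{eq:ur} then give
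\[
|\Lambda_k-\hat\Lambda_k|\le\frac{\Lambda_k+\hat\Lambda_k}2\,k\Big((1+o(1))\|H\|D+\frac CM\Big).
\]
Also $\|u(z_k)\|=1$ and $\|u(z_k)-u_{p_k}\|\le\|G\|D$. Subtract \eqref{eq:ref} from \eqref{eq:dec}, and use Lemma \ref{lem:apriori} and \eqref{eq:num}. We obtain
\[
\|D_0\|\le\Big(\frac{0.08+0.066}2\cdot7.72+0.066\cdot4.72+o(1)\Big)D+CM^{-1/2}\le0.9\,D+CM^{-1/2}.
\]
Iterate this $\lceil10\log M\rceil$ times. All the states that occur have size $(1+o(1))M$, and $\|D_i\|\le C$ for each of them. The result follows.
\end{proof}

It follows that the coordinates of $u_p$ lie in $[0,1]$. It also follows that
\begin{equation}\label{eq:Lambda}
\Lambda_k(z)\le C\,p(z)\,\mu_c^k\,e^{Ck/\sqrt M}\qquad(1\le k\le M^{3/5}).
\end{equation}

\begin{corollary}\label{cor:neg}
Along an admissible sequence, discard the splittings whose smaller side has genus zero, at most one boundary and at most $M^{2/5}$ cusps. The remaining splittings have total weight $o(M^{-1/2})$.
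\end{corollary}

\begin{proof}
Let $K=\sqrt M\log\log M$. By Lemma \ref{lem:split}(i), we may assume that the smaller side has size at most $K$. Then $\Lambda_k\le(\log M)^C\mu_c^k$ by \eqref{eq:Lambda}, and we apply Lemma \ref{lem:split}(ii).

The types $(h,c)=(0,0)$ and $(0,1)$ with $k>M^{2/5}$ contribute at most $(\log M)^C(M^{-3/5}+qM^{-6/5})$. For all other types $c+5(h-1)/2\ge-1/2$. Summing first over $k\le K$, we see that they contribute at most
\[
(\log M)^CK^{-3/2}\sum_{h,c}\frac{(CqK/M)^c}{c!}\Big(\frac{CK^{5/2}}{M^2}\Big)^h\le(\log M)^{C}M^{-3/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Keep the notation of Proposition \ref{prop:first}, but now take $K=\lfloor M^{2/5}\rfloor$. Write
\[
T(z)=\sum_{k\le K}\Lambda_k\Pi_ku(z_k)+E(z).
\]
By Corollary \ref{cor:neg}, up to $o(M^{-1/2})$ the remainder $E(z)$ is a sum of terms attached to the individual boundaries.

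Let $x$ be one of the boundary lengths and put $\bar z=z\setminus x$. The $j$th coordinate of the term attached to this boundary is
\[
\frac{[\tau_0]_{\bar z}}{[\tau_0]_z}\left(4\sum_d\frac{(x/2)^{2d}}{(2d)!}u_{j+d-1}(\bar z)+16\sum_{k\le K}\sum_{d+d'=j-2}\frac{[\tau_d]_{(0,k,x)}}{k!}\Lambda_k(\bar z)\,u_{d'}(\bar z_k)\right).
\]
The prefactor equals
\[
\frac{r(z)}{4\pi^2M}\Big(\sum_du_d(\bar z)\frac{(x/2)^{2d}}{(2d+1)!}\Big)^{-1}.
\]
By \eqref{eq:MaZ} and \eqref{eq:Lambda}, the $k$th summand has norm at most $Ck^{-3/2}$. By Proposition \ref{prop:first}, $r$, $u$ and $\Lambda_k$ converge to $r_p$, $u_p$ and $\mu_p^k$, uniformly in the choice of the boundary. Dominated convergence gives a continuous map $\zeta_p:[0,L]\to\mathcal B$ with
\[
E(z)=\frac1M\sum_j\zeta_p(x_j)+o(M^{-1/2}).
\]

We now linearise. Since $\|D_i\|=O(M^{-1/2})$, for $k\le K$ we have
\[
\Lambda_k=\hat\Lambda_k\Big(1+\sum_{i<k}\frac{HD_i}{r_{p_i}}+O(k^2/M)\Big),\qquad u(z_k)=u_{p_k}-GD_k .
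\]
Subtract \eqref{eq:ref}, which also holds for the present $K$. The quadratic terms sum to $O(K^{1/2}/M)$. By dominated convergence we may replace the coefficients of the linear terms by their limits. This gives
\[
D_0=\sum_{k\le K}\mu_p^k\Pi_k\Big(\frac{u_p}{r_p}\sum_{i<k}HD_i-GD_k\Big)+\frac1M\sum_j\zeta_p(x_j)+o(M^{-1/2}).
\]
Up to $o(M^{-1/2})$, the first sum equals $\sum_{i\le K}\mathcal L_iD_i$, where the operators $\mathcal L_i$ depend only on $p$ and
\[
\sum_{i\ge0}\|\mathcal L_i\|\le0.066\,(7.72+4.72)<0.9 .
\]

Put $\xi_p=(1-\sum_i\mathcal L_i)^{-1}\zeta_p$ and $\tilde D(z)=T(z)-T_{p(z)}-M^{-1}\sum_j\xi_p(x_j)$. Then
\[
\|\tilde D(z)\|\le0.9\max_{i\le K}\|\tilde D(z_i)\|+o(M^{-1/2}).
\]
Consider the supremum of $\limsup\sqrt M\,\|\tilde D(z)\|$ over all admissible sequences with the given $p$ and a given bound on $\limsup q/\sqrt M$. It is finite by Proposition \ref{prop:first}, and it is at most $0.9$ times itself. Hence $\tilde D(z)=o(M^{-1/2})$.

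Finally,
\begin{equation}\label{eq:Psi}
\Psi(y;z):=\log\frac{V(z\cup y)}{MV(z)}=\log\Big(\frac{4\pi^2}{r(z)}\sum_du_d(z)\frac{(y/2)^{2d}}{(2d+1)!}\Big).
\end{equation}
By \eqref{eq:ur}, this is a smooth function of $T(z)$ up to $O(1/M)$. Let $A(p,y)$ be the value of that function at $T_p$, and let $B_p(y,x)$ be its derivative at $T_p$ in the direction $\xi_p(x)$. The expansion follows. At $p=0$ we have $T_p=0$, which gives the formula for $A(0,y)$.
\end{proof}

\section{Poisson statistics}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Here $g\to\infty$ and $n=O(\sqrt g)$. Let $L=b_\nu$.

\emph{Reduction to simple geodesics.} For a crossing set $Z$, the boundary of $Y(Z)$ has at most $C$ components, each of length at most $4L$. Let $\mathcal G$ be the event that all multicurves obeying these two bounds are standard. By Lemma \ref{lem:sparse}(i), $\PP(\mathcal G)\to1$.

On $\mathcal G$, each $Y(Z)$ is a pair of pants with two cusps. Pants have no interior simple closed geodesic, so the simple closed geodesics of length at most $L$ are pairwise disjoint. Each is non-separating or bounds a pair of pants with two cusps. Each non-simple primitive geodesic of length at most $L$ fills exactly one of these pants, whose boundary is shorter than $L$ by Lemma \ref{lem:pants}.

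Let $\Xi_0^X$ and $\Xi_1^X$ be the length multisets of the two kinds of simple geodesics. We have shown that, on $\mathcal G$,
\[
N_{g,n,I_i}=\#(\Xi^X_0\cap I_i)+\sum_{x\in\Xi^X_1}c_i(x).
\]
The $c_i$ take finitely many values. So it suffices to show that the numbers of points of $\Xi_0^X$ and $\Xi_1^X$ in finitely many disjoint Borel subsets of $[0,L]$ converge to independent Poisson variables with the right means. We use the method of factorial moments, as in \cite{MP,GT}.

\emph{Factorial moments.} Let $S$ be the number of simple closed geodesics of length at most $L$. By Lemma \ref{lem:degree}, there are at least $(S-m\Delta)_+^m$ disjoint $m$-tuples of them. So all moments of $S$ are bounded, by Lemma \ref{lem:sparse}(i).

The expected number of $m$-tuples containing a crossing pair is thus at most $\EE(S^m\mathbf 1_{\mathcal G^c})$, which tends to $0$ by Cauchy--Schwarz. Non-standard disjoint tuples are negligible by Lemma \ref{lem:sparse}(i).

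Consider standard tuples with $i$ curves bounding pants, of lengths $\bx$, and $j$ non-separating curves, of lengths $\mathbf y$. By \eqref{eq:MIF}, their lengths have density
\[
\frac{(n)_{2i}}{2^{i+j}}\,\frac{V_{g-j,n-i+2j}(\bx,\mathbf y,\mathbf y)}{V_{g,n}}\prod_lx_l\prod_ly_l .
\]
We have $V_{g-1,n+2}/V_{g,n}\to1$ whenever $n=o(g)$, by \cite[Theorem 1.5]{GT}. Together with Theorem \ref{thm:vol} at $p=0$, this shows that the density converges uniformly to that of $(\beta_\infty\lambda_1)^{\otimes i}\otimes\lambda_0^{\otimes j}$. This proves the convergence.

\emph{The threshold.} Let $\beta_\infty>0$. Non-simple closed geodesics have length at least $4\arcsinh(1)=2\arccosh(3)$ \cite{Ya}. On $P_x$, each length is a non-constant analytic function of $x$. So if $b_i\le4\arcsinh(1)$, then $c_i=\mathbf 1_{I_i}$ almost everywhere, and the limit is Poisson.

As $x$ ranges over $(0,\infty)$, the double length in Lemma \ref{lem:pants} ranges over $(4\arcsinh(1),\infty)$. So if $b_i>4\arcsinh(1)$, then $c_i\ge2$ on an interval. The variance of the limit then exceeds its mean by $\beta_\infty\int(c_i^2-c_i)\,\df\lambda_1>0$, and the limit is not Poisson.
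\end{proof}

\section{Gaussian statistics}

In this section $z^0=(g,n,\emptyset)$, $M=2g+n$, $\beta\to\infty$ and $n/M\to p$. Note that $\beta\le M$.

\subsection{Disc statistics}

A \emph{disc} in $X$ is a closed subsurface of genus zero with one geodesic boundary component, of length at most $L$, and with at most $M^{2/5}$ cusps. A \emph{disc statistic} is a sum $F=\sum_Df(D)$ over all discs, where $f\ge0$ is a bounded measurable function of the isometry class of $D$ that does not depend on $(g,n)$. We enlarge $L$ when necessary. A simple closed geodesic of length at most $L$ is \emph{exceptional} if it bounds no disc.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}[(i)]
\item The expected number of exceptional geodesics is $o(\sqrt\beta)$.
\item Consider a sum over the crossing sets in $X$ of bounded non-negative weights, each determined by the geometry of the pair $(Y(Z),Z)$. It differs from a disc statistic by $o(\sqrt\beta)$ in $L^1$.
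\item Let $v_1,\dots,v_\nu\ge0$. Then $\sum_iv_iN_{g,n,I_i}$ differs by $o(\sqrt\beta)$ in $L^1$ from a disc statistic with $f(P_x)=\sum_iv_ic_i(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $p=0$ this follows from Lemma \ref{lem:sparse}(ii). Let $p>0$, so that $\beta\asymp M$. By \eqref{eq:MIF} and Lemma \ref{lem:basic}, non-separating curves contribute $O(1)$. A separating orbit contributes at most $CM$ times the weight of the corresponding splitting of $z^0$. Now apply Corollary \ref{cor:neg}.

(ii) Replace $L$ by $4L$ in the definition of discs. The complement of $Y(Z)$ has at most $C$ components, so the largest one has area at least $M/C$. Let $\delta$ be a boundary curve of that component. If $\delta$ bounds a disc $D$, then $D$ cannot contain this component. So $Y(Z)\subset D$ and $\partial D\subset\partial Y(Z)$. At most one disc has these two properties, since two such discs would cover $X$.

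Let $f(D)$ be the total weight of the $Z$ with these two properties. It depends only on $D$, and it is bounded by Lemma \ref{lem:degree}. By the same lemma, the number of crossing sets left over is at most $C$ times the number of exceptional geodesics.

(iii) Apply (ii) to the non-simple geodesics. A simple geodesic is exceptional or bounds exactly one disc.
\end{proof}

Two discs \emph{overlap} if they intersect. In particular a disc overlaps itself. Overlapping discs are nested or have crossing boundaries. If they have the same number of cusps, they are equal or have crossing boundaries. So by Lemma \ref{lem:degree}, a disc with $k$ cusps overlaps at most $\Delta$ discs with $k$ cusps.

Similarly, a disc with at most $k_0$ cusps overlaps a bounded number of such discs, the bound depending on $k_0$. Indeed, a disc nested with $D$ shares a cusp with $D$, and at most $\Delta$ discs with a given number of cusps contain a given cusp.

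For a disc statistic $F$, put
\[
Y_m=\sum f(D_1)\cdots f(D_m),
\]
the sum being over ordered $m$-tuples of pairwise disjoint discs. Suppose that $f\le1$, and that each disc in the support of $f$ overlaps at most $\Delta'$ discs in that support. Choosing the discs one at a time gives
\begin{equation}\label{eq:greedy}
(F-\Delta'm)_+^m\le Y_m\le F^m .
\end{equation}

\subsection{High factorial moments}

Write $y=(k,x)$ for the number of cusps and the boundary length of a disc. Define
\[
\lambda_f(\df y)=\frac1{k!}\Big(\int_{\M_{0,k+1}(x)}f\Big)x\,\df x,\qquad \omega(y;z)=(n(z))_k\,\frac{V(z_k\cup x)}{V(z)},
\]
where $n(z)$ is the number of cusps of $z$. Given $y_1,\dots,y_m$, let $z^i=(z^{i-1})_{k_i}\cup x_i$. By \eqref{eq:MIF},
\begin{equation}\label{eq:Ym}
\EE Y_m=\int\prod_{i=1}^m\omega(y_i;z^{i-1})\,\lambda_f(\df y_i),\qquad \EE F=\int\omega(y;z^0)\,\lambda_f(\df y),
\end{equation}
where all $k_i\le M^{2/5}$. In the notation of \eqref{eq:Psi},
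\begin{equation}\label{eq:omega}
\omega(y;z)=n(z)\prod_{i=1}^{k-1}p(z_i)\cdot\exp\Big(\Psi(x;z_k)-\sum_{i=1}^k\Psi(0;z_i)\Big).
\end{equation}

By Theorem \ref{thm:vol}, for fixed $k\ge2$ and uniformly in $x$,
\begin{equation}\label{eq:olim}
\beta^{-1}\omega(y;z^0)\to p^{k-2}\exp\big(A(p,x)-kA(p,0)\big),
\end{equation}
with $0^0=1$. By \eqref{eq:Lambda}, $\omega(y;z^0)\le Cn\Lambda_{k-1}(z^0_1)\le C\beta\mu_c^k$. Let $F_k$ be the part of $F$ coming from discs with exactly $k$ cusps. Then \eqref{eq:MaZ} gives
\begin{equation}\label{eq:mean}
\EE F_k\le C\beta k^{-5/2}.
\end{equation}
Hence $\EE F/\beta$ converges, to a limit depending only on $f$ and $p$. If $p=0$, only $k=2$ contributes, and the limit is $\int f(P_x)\,\lambda_1(\df x)$.

\begin{lemma}\label{lem:moments}
Let $F$ be a disc statistic, restricted to discs with at most $k_0$ cusps.
\begin{enumerate}[(i)]
\item If $mk_0\le C_0\sqrt M$, then $\EE Y_m\le C(\EE F)^m$. Here $k_0$ may vary, and $C$ depends only on $C_0$ and $L$.
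\item Let $k_0$ be fixed and suppose that $\EE F/\beta\to\lambda>0$. There is a number $\gamma$, depending only on $f$, $k_0$ and $p$, such that for every $t>0$ and $m=\lfloor t\sqrt\beta\rfloor$,
\[
\EE Y_m/(\EE F)^m\to\exp(p\gamma t^2/2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The state $z=z^j$ has $n-\kappa$ cusps, $j$ boundaries and size $M-\kappa+j$, where $\kappa=k_1+\dots+k_j=O(\sqrt M)$. So all the states that occur are admissible.

(i) We have $n(z)\le n$ and $0\le p(z^0_i)-p(z_i)\le CM^{-1/2}$. By Proposition \ref{prop:first}, each of the $k+1$ values of $\Psi$ in \eqref{eq:omega} changes by $O(M^{-1/2})$ when $z^0$ is replaced by $z$. Hence $\omega(y;z)\le\omega(y;z^0)e^{Ck/\sqrt M}$. Insert this in \eqref{eq:Ym}.

(ii) Now $\kappa$ and $j$ are $O(\sqrt\beta)$, and $\sqrt\beta/n=M^{-1/2}$. The logarithm of the prefactor in \eqref{eq:omega} changes by
\[
-\frac{k\kappa}n+\frac{(k-1)(\kappa-j)}M+O(1/M).
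\]
For $i\le k_0$ we have
\[
p(z_i)-p(z_i^0)=\frac{-\kappa+p(\kappa-j)}M+o(M^{-1/2}).
\]
Both expressions are linear in $\kappa$ and $j$, and so are sums over the discs already chosen. Use Theorem \ref{thm:vol} and $1/M=(p+o(1))/n$. We obtain a bounded function $\Gamma$, depending only on $p$, such that
\[
\log\frac{\omega(y;z^j)}{\omega(y;z^0)}=\frac1n\sum_{l\le j}\Gamma(y,y_l)+o(M^{-1/2})
\]
uniformly. Since $m=O(\sqrt M)$, \eqref{eq:Ym} becomes
\[
\frac{\EE Y_m}{(\EE F)^m}=(1+o(1))\,\mathbf E\exp\Big(\frac1n\sum_{l<j\le m}\Gamma(y_j,y_l)\Big).
\]
Here the $y_j$ are independent with law $\omega(y;z^0)\lambda_f(\df y)/\EE F$. By \eqref{eq:olim}, this law converges in total variation. Let $\gamma$ be the mean of $\Gamma$ under two independent copies of the limit law. Since $m^2/n\to pt^2$, the exponent is bounded, and it converges in probability to $p\gamma t^2/2$ by the law of large numbers for $U$-statistics.
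\end{proof}

\begin{lemma}\label{lem:L1}
For every disc statistic, $\EE|F_k-\EE F_k|\le C\sqrt\beta\,k^{-5/4}$ uniformly in $k$. In particular, $\EE|F-\EE F|=O(\sqrt\beta)$ and $F/\beta$ converges in probability to a constant.
\end{lemma}

\begin{proof}
We may assume that $f\le1$ and $a=\EE F_k>0$. If $\beta k^{-5/2}\le1$, the claim follows from \eqref{eq:mean}. Otherwise let $m=\lceil\sqrt\beta\,k^{-5/4}\rceil$, so that $mk\le2\sqrt M$. By \eqref{eq:greedy} and Lemma \ref{lem:moments}(i), $\EE(F_k-\Delta m)_+^m\le Ca^m$. For $t\ge0$ we have $(t/a)^m\ge m(t-a)_+/a$. Therefore
\[
\tfrac12\EE|F_k-a|=\EE(F_k-a)_+\le\Delta m+Ca/m\le C\sqrt\beta\,k^{-5/4}.
\]
The last assertions follow by summing over $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}

Fix $v_1,\dots,v_\nu\ge0$, not all zero, and let $f$ be given by Lemma \ref{lem:reduce}(iii). The statements about the means follow from that lemma, \eqref{eq:olim} and \eqref{eq:mean}. The limits are positive because $c_i\ge1$ on $I_i$.

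\medskip\noindent\emph{Step 1: discs with boundedly many cusps.} Fix $k_0\ge2$, and restrict $F$ to discs with at most $k_0$ cusps. Then $\EE F/\beta\to\lambda>0$. By Lemma \ref{lem:L1}, the variables $W=(F-\EE F)/\sqrt\beta$ are tight. Let
\[
Q=\sum_{D,D'\text{ overlapping}}f(D)f(D'),
\]
the sum being over ordered pairs.

Assign each nested or equal pair to its outer disc. This part of $Q$ is a disc statistic. For the other pairs, $\partial D\cup\partial D'$ is a crossing set. If its filled subsurface lies in a disc $\tilde D$, then $D$ and $D'$ also lie in $\tilde D$, so the weight $f(D)f(D')$ is determined by the position of the crossing set in $\tilde D$. The proof of Lemma \ref{lem:reduce}(ii) therefore shows that $Q$ differs from a disc statistic by $o(\sqrt\beta)$ in $L^1$. By Lemma \ref{lem:L1}, $Q/\beta$ converges in probability to a constant $\bar Q$. If $p=0$, only discs with two cusps contribute, and $\bar Q=\int f(P_x)^2\lambda_1(\df x)$.

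Let $t>0$ and $m=\lfloor t\sqrt\beta\rfloor$. Given $X$, draw $m$ discs independently, choosing $D$ with probability $f(D)/F$. Then $Y_m/F^m$ is the probability that no two of them overlap. A given pair overlaps with probability $Q/F^2$. Conditionally on one member of the pair, this probability is at most $C/F$. The event for a pair is independent of the events for all pairs disjoint from it. The Chen--Stein bound \cite[Theorem 1]{AGG} gives
\[
\Big|\frac{Y_m}{F^m}-\exp\Big(-\binom m2\frac Q{F^2}\Big)\Big|\le\frac{Cm^3}{F^2}.
\]
The right side tends to $0$ in probability. Since $F/\EE F=1+(1+o(1))W/(\lambda\sqrt\beta)$, we conclude that
\begin{equation}\label{eq:YW}
\frac{Y_m}{(\EE F)^m}-\exp\Big(\frac{tW}\lambda-\frac{t^2\bar Q}{2\lambda^2}\Big)\to0\quad\text{in probability.}
\end{equation}

By \eqref{eq:greedy} and Lemma \ref{lem:moments}(i), $\EE(F-Cm)_+^{2m}\le C(\EE F)^{2m}$. On the event $F\ge\EE F$ we have $F^{2m}\le C(F-Cm)^{2m}$, because $m^2=O(\EE F)$. So $Y_m/(\EE F)^m\le(F/\EE F)^m$ is bounded in $L^2$.

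Let $W_\infty$ be a subsequential limit of $W$. Uniform integrability, \eqref{eq:YW} and Lemma \ref{lem:moments}(ii) give
\[
\EE e^{tW_\infty/\lambda}=\exp\Big(\frac{t^2}{2\lambda^2}\big(\bar Q+p\gamma\lambda^2\big)\Big)\qquad\text{for all }t>0 .
\]
By analytic continuation to the closed right half-plane, $W_\infty$ is a centred Gaussian with variance $\bar Q+p\gamma\lambda^2$. So $W$ converges to this law.

\medskip\noindent\emph{Step 2: all geodesics.} By Lemmas \ref{lem:reduce}(iii) and \ref{lem:L1}, the variable $\beta^{-1/2}\sum_iv_i(N_{g,n,I_i}-\EE N_{g,n,I_i})$ is within $Ck_0^{-1/4}+o(1)$ of $W$ in $L^1$. Letting $k_0\to\infty$, we see that it converges to a centred Gaussian whose variance depends only on $p$ and the $v_i$. For $p=0$ this variance is $\int(\sum_iv_ic_i)^2\,\df\lambda_1$.

Any subsequential limit of the vector in the theorem has Gaussian coordinates, and so has an entire Laplace transform. We have identified this transform on the positive orthant. Hence the limit is a centred Gaussian vector, and its covariance $\Sigma_p$ is determined by polarisation.

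\medskip\noindent\emph{Step 3: non-degeneracy.} Let $v\ne0$ now be any real vector, and let $j$ be the largest index with $v_j\ne0$. Put $\varphi=\sum_iv_i\mathbf 1_{I_i}$. By Lemma \ref{lem:pants}, $\sum_iv_ic_i(x)=v_j$ for $x$ slightly smaller than $b_j$. This settles the case $p=0$.

Let $p>0$. By the collar lemma, there is $\varepsilon\in(0,L)$ such that no closed geodesic of length at most $L$ crosses a simple closed geodesic of length at most $\varepsilon$. Let $\mathcal S$ be the family of discs with three cusps and boundary length at most $\varepsilon$. These discs are pairwise disjoint.

Whether a given family of such discs is the whole of $\mathcal S$ depends only on its complement. So by \eqref{eq:MIF}, conditionally on the complement of $\mathcal S$, the discs $D\in\mathcal S$ are independent, with the Weil--Petersson law on $\M_{0,4}(x_D)$. Under this conditioning,
\[
\sum_iv_iN_{g,n,I_i}=\text{constant}+\sum_{D\in\mathcal S}U(D),
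\]
where $U(D)$ is the sum of $\varphi$ over the lengths of the primitive closed geodesics in the interior of $D$. It is bounded, since the area of $D$ is fixed and Lemma \ref{lem:degree} applies. Let $\varsigma(x)$ be the variance of $U$ on $\M_{0,4}(x)$.

We claim that $\varsigma(x)>0$ for small $x$. Use Fenchel--Nielsen coordinates $(\ell,\tau)$ along a curve $\delta$, and begin with $x=0$ and $\ell=b_j$. The geodesics that do not cross $\delta$, other than $\delta$ itself, lie in two copies of $P_{b_j}$. They are longer than $b_j$ by Lemma \ref{lem:pants}. The length of each geodesic that crosses $\delta$ is a non-constant analytic function of $\tau$. So we may choose $\tau$ such that none of these lengths is an endpoint of one of the $I_i$.

In a neighbourhood of $(x,\ell,\tau)=(0,b_j,\tau)$, only finitely many interior classes have length at most $L+1$, and their lengths are continuous. So in a smaller neighbourhood $U$ is constant on each side of $\ell=b_j$, and the two values differ by $v_j$. This proves the claim.

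The conditional variance $\sum_{D\in\mathcal S}\varsigma(x_D)$ is a disc statistic. By Lemma \ref{lem:L1} and \eqref{eq:olim} with $k=3$, its quotient by $\beta$ converges in probability to a positive constant. The Berry--Esseen theorem, applied conditionally, gives
\[
\sup_y\PP\Big(\Big|\sum_iv_iN_{g,n,I_i}-y\Big|\le t\sqrt\beta\Big)\le Ct+o(1)\qquad\text{for every }t>0 .
\]
So the limit law of the normalised sum is not a point mass, and $v^{\mathsf T}\Sigma_pv>0$. \qed

\end{document}
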